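# Massive Higher-Spin Fields Coupled to Gravity: the Equivalence Principle and the Optimal Tree-Level Cutoff

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

I determine the highest energy up to which the two-body amplitudes of a particle of mass $m\ll M_{Pl}$ and spin $s\geq 5/2$, coupled to gravity, can respect tree-level unitarity. It is $(m^{4s-3}M_{Pl}^2)^{1/(4s-1)}$, which gives $(m^7M_{Pl}^2)^{1/9}$ for spin 5/2. No non-minimal coupling, contact term, or additional field of spin below two can raise this scale, and explicit amplitudes attain it. It lies parametrically below the conjectured optimum $(m^{2s-2}M_{Pl})^{1/(2s-1)}$. For integer spin I assume that there is no cubic self-coupling.

---

Graviton exchange between two particles $\phi$ of mass $m$ and spin $s$ is described by their stress-energy tensor. With all momenta incoming, the diagram joining legs 1, 2 to legs 3, 4 is

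$$
\mathcal M_1=-\frac{T^{\mu\nu}T'_{\mu\nu}-\tfrac12T^\mu{}_\mu T'^\nu{}_\nu}{M^2q^2},\qquad q=p_1+p_2 . \tag{1}
$$

Here $M\equiv M_{Pl}=(8\pi G)^{-1/2}$, and $T$, $T'$ are the conserved matrix elements for the two pairs. The equivalence principle fixes $T$ through first order in $q$. Couplings to the curvature carry at least two powers of $q$ and are arbitrary.

Let $E$ be the center-of-mass energy per particle and $\theta$ the scattering angle. Denote by $\|\mathcal M\|_\Lambda$ the largest modulus of any helicity amplitude in the window

$$
\Lambda\leq E\leq2\Lambda,\qquad \pi/3\leq\theta\leq2\pi/3,\qquad \Lambda\geq2m . \tag{2}
$$

Tree-level unitarity at the scale $\Lambda$ means $\|\mathcal M\|_\Lambda\lesssim1$. The question is how large $\Lambda$ can be made by choosing the couplings.

Porrati [1] found that minimal coupling of spin 5/2 makes the Compton amplitude large at $\sqrt{mM}$. He cancelled the offending propagator terms with a coupling to the Riemann tensor, and concluded that unitarity then extends to $M$. Ref. [2] extended the cancellation to every spin for a forward amplitude. The current constraint behind it was later shown [3] to select, for $s\leq5/2$, the three-point amplitudes of ref. [4].

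Following the electromagnetic analysis of ref. [5], Rahman [6] conjectured that the highest possible cutoff is instead

$$
\Lambda_{2s-1}=(m^{2s-2}M)^{1/(2s-1)}, \tag{3}
$$

corresponding to amplitudes that grow as $E^{4s-2}$. This was established for $s=3/2$ in ref. [7] and for $s=2$ in ref. [8]; see also [9]. For $s>2$, Falkowski and Machado [10] found the same scale in Compton amplitudes built on the couplings of ref. [4]. To my knowledge the optimum over all couplings has not been determined for any $s>2$. Causality and positivity give stronger restrictions [11], but they require assumptions beyond tree-level unitarity, which I shall not make.

I take $\phi$ to be real or Majorana; a charged particle is covered by scattering one of its real components. The hypotheses on the amplitude $\mathcal M$ for $\phi\phi\to\phi\phi$ are the following.

(a) It is Lorentz invariant, and is a sum of exchange diagrams with polynomial vertices and of polynomial contact terms.

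(b) The stress tensor obeys the equivalence principle, eq. (9) below.

(c) Apart from the graviton, only particles of spin 0 or 1 are exchanged. Their masses do not exceed $\Lambda$.

If $\phi$ and the graviton are the only particles, (c) is automatic for half-integer $s$. For integer $s$ it excludes a $\phi^3$ vertex. Parity is not assumed.

Let $S_k=(p_1+p_{k+1})^2$ for $k=1,2,3$. Let $D=\prod_{k,\mu}(S_k-\mu^2)$, where $\mu$ runs over the distinct exchanged masses, including zero. Let $K$ bound the degrees of the polynomials $D$ and $D\mathcal M$ in the momenta. Below, $c$ denotes positive constants depending only on $s$ and $K$. The couplings may depend on $m/M$ in any way.

The result has two parts. *For every $s\geq5/2$, every amplitude obeying (a)–(c) satisfies*

$$
\|\mathcal M\|_\Lambda\;\geq\;c\,\frac{\Lambda^{4s-1}}{M^2m^{4s-3}} . \tag{4}
$$

*Conversely, there are local, correctly factorizing amplitudes for all two-body processes of $\phi$ and the graviton that obey the reverse inequality, with another constant.* The optimal two-body cutoff is therefore

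$$
\Lambda_*=(m^{4s-3}M^2)^{1/(4s-1)} . \tag{5}
$$

Under these hypotheses eq. (3) is a valid upper bound, but it cannot be reached. The proof of (4) uses a complex line of momenta on which all polarizations stay fixed. Contact terms drop out of a contour integral along this line, and the equivalence principle prevents the integral from vanishing.

I first fix the notation. Set $n=2s$, and write a momentum as a $2\times2$ matrix $p$, with $\det p=p^2$ and adjugate $\bar p$. The polarizations are spanned by the $n$-th symmetric powers of solutions of

$$
p\tilde\lambda=m\lambda,\qquad \bar p\lambda=m\tilde\lambda .
$$

An amplitude has degree $n$ in each $(\lambda_j,\tilde\lambda_j)$, and changes by $(-1)^n$ when two legs are exchanged. Define

$$
\langle ij\rangle=\det(\lambda_i,\lambda_j),\qquad [ij]=\det(\tilde\lambda_j,\tilde\lambda_i),\qquad U_{ij}\cdot p=\langle i|p|j]=\det(p\tilde\lambda_j,\lambda_i).
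$$

The Dirac equation and the Fierz identity give

$$
\langle i|p_i|j]=m[ij],\qquad \langle i|p_j|j]=m\langle ji\rangle,\qquad U_{ij}\cdot U_{kl}=2\langle ik\rangle[lj]. \tag{6}
$$

For the pair (1,2) let

$$
\alpha=\langle12\rangle,\quad\beta=[12],\quad\omega=\frac{\alpha+\beta}2,\quad P=\frac{p_1-p_2}2,\quad J=\frac{U_{12}+U_{21}}2,\quad A=\frac{U_{12}-U_{21}}2 . \tag{7}
$$

Primes refer to the pair (3,4). From (6),

$$
q\cdot J=0,\qquad P\cdot J=m\omega,\qquad q\cdot A=m(\beta-\alpha). \tag{8}
$$

At $q=0$ one has $\alpha=\beta$ and $J=\omega P/m$.

The equivalence principle states that the two leading gravitational form factors equal one at $q=0$, for any spin [12]. The overlap of the two polarizations is $(\omega/m)^n$, and the spin generator is a sum over the $n$ Dirac factors. Applying the Gordon identity to each factor puts the statement in the form

$$
T^{\mu\nu}=\frac2{m^n}\left[n\,m\,\omega^{n-1}P^{(\mu}J^{\nu)}-(n-1)\,\omega^nP^\mu P^\nu\right]+\dots \tag{9}
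$$

Symmetrization has unit weight, and the omitted terms vanish to second order at $q=0$.

The channels $k=1,2,3$ are $(12|34)$, $(13|42)$ and $(14|23)$. They are related by cyclic permutations of legs 2, 3, 4, which produce no statistical signs. Define

$$
\Sigma_1=\langle12\rangle[34]+[12]\langle34\rangle,\qquad \Pi_1=\langle12\rangle[12]\langle34\rangle[34],
$$

and $\Sigma_{2,3}$, $\Pi_{2,3}$ by these permutations. In channel 1,

$$
2J\cdot J'=I_1\equiv\Sigma_2-\Sigma_3,\qquad 4P\cdot P'=S_2-S_3, \tag{10}
$$

and cyclically in the others.

The line of momenta is an instance of the all-line transverse shift, introduced in ref. [13] for recursion relations. Choose a dimensionless spinor $\eta$ and a real angle $\chi$. Put

$$
(\tau_1,\dots,\tau_4)=(1,i\sigma_1,i\sigma_2,i\sigma_3),\qquad \chi_1=\chi_2=\chi,\qquad\chi_3=\chi_4=-\chi,
$$

and define

$$
p_j=m\sin\chi_j+i\,\tau_j(\vec x\cdot\vec\sigma)\tau_j^{-1},\qquad
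\lambda_j=e^{-i\chi_j/2}\tau_j\eta,\qquad
\tilde\lambda_j=-ie^{i\chi_j/2}\tau_j\eta . \tag{11}
$$

The momenta sum to zero. All four Dirac equations hold provided that $(\vec x\cdot\vec\sigma)\eta=m\cos\chi\,\eta$.

Introduce $e_k=\det(\eta,i\sigma_k\eta)$ and $X_k=e_k^2$, so that $X_1+X_2+X_3=0$. I take $e_1e_2e_3\neq0$. The condition on $\vec x$ is equivalent to $i\,\vec x\times\vec e=m\cos\chi\,\vec e$, that is,

$$
x_2=\frac{e_2x_1+im\cos\chi\,e_3}{e_1},\qquad x_3=\frac{e_3x_1-im\cos\chi\,e_2}{e_1}, \tag{12}
$$

together with the cyclic permutations of these equations. The solutions form a line, parametrized by $z=x_1/e_1$, with $x_k=ze_k+O(m)$. Along it,

$$
S_1=4(x_1^2+m^2\sin^2\chi),\qquad S_2=4x_2^2,\qquad S_3=4x_3^2 . \tag{13}
$$

The spinors do not depend on $z$. In channels 2 and 3 one finds $\alpha=\beta=\alpha'=\beta'=e_k$. In channel 1 the same holds up to phases $e^{\pm i\chi}$. Hence

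$$
\Sigma_1=2CX_1,\qquad\Sigma_2=2X_2,\qquad\Sigma_3=2X_3,\qquad C=\cos2\chi . \tag{14}
$$

On this line $\mathcal M$ is a rational function of $z$. Define

$$
R(\eta)=\frac1{2\pi i}\oint\mathcal M\,dz , \tag{15}
$$

with a contour enclosing all its poles.

The first step is to bound $R$ by physical amplitudes. Let $\eta$ range over a fixed compact set on which no $e_k$ vanishes. I claim that, for a sufficiently large fixed $\rho$,

$$
|\mathcal M|\leq c\,\Lambda^{-2n}\|\mathcal M\|_\Lambda\quad\text{on }|z|=\rho\Lambda,
\qquad\text{and so}\qquad |R|\leq c\,\Lambda^{1-2n}\|\mathcal M\|_\Lambda . \tag{16}
$$

To see this, let $\kappa=\sqrt{E^2-m^2}$ and $r^2=(E+\kappa)/\Lambda$. The entries of the center-of-mass helicity spinors are $r\sqrt\Lambda$ or $m/(r\sqrt\Lambda)$, multiplied by trigonometric functions of $\theta/2$. Each helicity component of $D\mathcal M$ is thus a Laurent polynomial in $r$ and $e^{i\theta/2}$, of degree bounded in terms of $n$ and $K$.

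These polynomials form a finite-dimensional space. The window (2) contains the box $2\leq r^2\leq3$, $\pi/3\leq\theta\leq2\pi/3$, and the supremum over this box is a norm on that space. Up to a constant, it therefore bounds the supremum over any fixed compact set of nonzero complex $r$ and $e^{i\theta/2}$. The constant does not depend on the coefficients of the polynomial, nor therefore on the couplings or on $m/\Lambda$.

Now take $|z|=\rho\Lambda$. A complex rotation by an angle $O(1/\rho)$ turns $p_1+p_2$ along axis 1, and brings (11) to center-of-mass form with that axis as time. The parameters are

$$
E=\sqrt{x_1^2+m^2\sin^2\chi}\approx ze_1,\qquad \kappa\approx E,\qquad
e^{\pm i\theta/2}=\frac{x_2\pm ix_3}{i\kappa}\approx\frac{e_2\pm ie_3}{ie_1}.
$$

Since $(e_2+ie_3)(e_2-ie_3)=-e_1^2\neq0$, both $r$ and $e^{i\theta/2}$ lie in a compact set of the required kind.

The spinors (11) have bounded entries, while each helicity spinor has a component of size $\sqrt{E+\kappa}$. Their coefficients in the helicity basis are therefore $O(\Lambda^{-1/2})$, which gives the factor $\Lambda^{-2n}$. Finally, $|D|$ is bounded above in the window, and below on the circle, by constants times $\Lambda^{\deg D}$. All poles lie inside the circle, so (16) follows.

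The second step is to show that only gravitons contribute to $R$. Contact terms are polynomials in $z$ and give nothing.

For scalar and vector exchange, go to the center-of-mass frame of the pair (1,2), with generic $q^2$. Let $(a_j,b_j)$ be the spin components of leg $j$ along the collision axis. By rotational invariance about this axis, a scalar vertex is a polynomial in $a_1b_2$ and $b_1a_2$. These are linear combinations of $\alpha$ and $\beta$. The components of a vector vertex along $q$ and $P$ are of the same type. Its two transverse components carry one extra factor, $a_1a_2$ or $b_1b_2$, and are generated by the transverse parts of $J$ and $A$. A vector vertex is thus

$$
q^\mu f_1+P^\mu f_2+J^\mu f_3+A^\mu f_4 .
$$

The $f_i$ are homogeneous polynomials in $\alpha,\beta$, of degrees $n,n,n-1,n-1$, with coefficients depending only on $q^2$.

Under $1\leftrightarrow2$ the quantities $\alpha,\beta,P,A$ change sign, while $q$ and $J$ do not. Statistics then forces $f_2=f_3=0$. Now $\alpha$, $\beta$, $q\cdot A$, their primed counterparts, and $A\cdot A'$ are all constant on the line. A scalar or vector exchange in channel $k$ is therefore a function of $S_k$ alone. By (13) it is even in $x_k$, and its integral over a large circle vanishes.

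It remains to find the contributions $R_k$ of the three graviton diagrams. For $k=2,3$ the exchanged four-momentum is proportional to $x_k$, and the only pole is the double pole at $x_k=0$. Its residue requires $T$ only to first order in $q$, where (9) applies.

Write $P=mJ/e_k+\delta P$, with $\delta P$ linear in $x_k$. Equation (9) becomes

$$
T^{\mu\nu}=2m^{1-n}e_k^{\,n-2}\left[mJ^\mu J^\nu-(n-2)\,e_k\,\delta P^{(\mu}J^{\nu)}\right]+O(x_k^2), \tag{17}
$$

and likewise for $T'$. By (8), $J\cdot\delta P=0$, so the traces have no linear term. The linear term in the numerator of (1) is then

$$
-4(n-2)\,m^{2-2n}X_k^{\,n-1}\,(J\cdot J')\;\delta(P\cdot P'),
$$

where $\delta(P\cdot P')=(m/e_k)(\delta P\cdot J'+J\cdot\delta P')$. From (10), (12) and (13),

$$
\delta(P\cdot P')=4im\cos\chi\;\frac{e_1e_2e_3}{e_k^3}\,x_k .
$$

Using $q^2=4x_k^2$ and $dz=dx_k/e_k$, I obtain

$$
R_k=\frac{2i(n-2)\cos\chi}{M^2m^{2n-3}}\;e_1e_2e_3\,X_k^{\,n-3}I_k,\qquad k=2,3 . \tag{18}
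$$

For $\chi\neq0$, $R_1$ depends on the non-minimal couplings, but it can be separated from the other two terms. Take $\eta=\frac12(1+\epsilon,\,1-\epsilon)$, for which

$$
e_1=i\epsilon,\qquad e_2=-\tfrac12(1+\epsilon^2),\qquad e_3=-\tfrac i2(1-\epsilon^2).
$$

Let $g$ have eigenvalues $\epsilon^{\mp1/2}$ on the eigenvectors $(1,\pm1)$ of $\sigma_1$. Then $\eta(\epsilon)=\epsilon^{1/2}g\,\eta(1)$. The matrix $g$ is a complex rotation about axis 1, with eigenvalues $1,\epsilon^{\pm1}$ on vectors.

At fixed $x_1$, the configuration (11) follows from the one at $\epsilon=1$ by rescaling all spinors by $\epsilon^{1/2}$, rotating legs 1, 2 by $g$, and rotating legs 3, 4 by $g^{-1}$. The tensors $T$ and $T'$ have rank two and degree $2n$ in the spinors. Both are therefore polynomials in $\epsilon$ divisible by $\epsilon^{n-2}$. Since $S_1$ is unchanged and $dz=dx_1/(i\epsilon)$,

$$
R_1\ \text{is a polynomial in }\epsilon\text{ divisible by }\epsilon^{2n-5}. \tag{19}
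$$

For $n\geq5$, the coefficients of $\epsilon$ and $\epsilon^3$ in $R$ are thus independent of all free couplings.

Choose $\chi=\pi/4$, so that $C=0$, and set $\xi=X_1/X_2=-4\epsilon^2+\dots$. Equations (14) and (18) give

$$
R_2+R_3=\frac{2\sqrt2\,i\,(n-2)}{M^2m^{2n-3}}\;e_1e_2e_3\,X_2^{\,n-2}\left[(-1)^n(1+\xi)^{n-3}-(1+\xi)\right]. \tag{20}
$$

The product $e_1e_2e_3$ has a simple zero at $\epsilon=0$. For odd $n$ the bracket is $-2+O(\xi)$. For even $n$ it is $(n-4)\xi+O(\xi^2)$. So for every $n\geq5$, the coefficient of either $\epsilon$ or $\epsilon^3$ in $R$ is a nonzero numerical multiple of $M^{-2}m^{3-2n}$.

On the circle $|\epsilon|=1/2$ no $e_k$ vanishes. Cauchy's estimate for that coefficient, combined with (16), yields

$$
M^{-2}m^{3-2n}\leq c\,\Lambda^{1-2n}\|\mathcal M\|_\Lambda .
$$

This proves (4).

The same calculation shows why lower spins behave better. At $\chi=0$ eq. (18) holds in all three channels, and

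$$
R=\frac{4i(n-2)}{M^2m^{2n-3}}\;e_1e_2e_3\sum_{\rm cyclic}X_1^{\,n-3}(X_2-X_3). \tag{21}
$$

The prefactor vanishes for spin 1. The sum vanishes identically for spins 3/2 and 2, as it must, since growth $E^{4s-2}$ is attained there [7,8]. These cancellations do not persist at spin 5/2. The sum also vanishes for spin 3, which is why the proof uses $\chi\neq0$.

To prove that the bound is attained, let $h_j=\sum_{i=0}^j\alpha^i\beta^{j-i}$ and take

$$
T^{\mu\nu}=\frac2{m^{n-1}}\left[m\,h_{n-2}\,J^\mu J^\nu-\alpha\beta\,h_{n-3}\,P^{(\mu}J^{\nu)}\right]. \tag{22}
$$

This tensor is conserved and has the right exchange symmetry. Up to terms of second order in $q$, one has $h_j=(j+1)\omega^j$ and $\alpha\beta=\omega^2$. The difference between (22) and (9) is then proportional to $(mJ-\omega P)^\mu(mJ-\omega P)^\nu$, which is itself of second order. So (b) holds.

For a graviton of positive helicity, the Schouten identity gives $\varepsilon\cdot J=(\alpha/m)\,\varepsilon\cdot P$. Since $h_{n-2}-\beta h_{n-3}=\alpha^{n-2}$,

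$$
\varepsilon_\mu\varepsilon_\nu T^{\mu\nu}=2(\varepsilon\cdot P)^2(\alpha/m)^n ,
$$

with $\alpha\to\beta$ for negative helicity. These are the three-point amplitudes of ref. [4].

For normalized physical states, $\alpha$, $\beta$, $J$ and $P$ are $O(E)$. The first term of (22), and by (8) the trace of the second, are smaller than the second term by a factor $m/E$. Let $\simeq$ denote equality up to terms suppressed by $m/E$ relative to this power counting. Then

$$
\mathcal M_1\simeq-\frac{2\,h_{n-3}h'_{n-3}\,\Pi_1}{M^2m^{2n-2}S_1}\Big[(P\cdot P')(J\cdot J')+(P\cdot J')(P'\cdot J)\Big]. \tag{23}
$$

To this accuracy $\lambda_j$ and $\tilde\lambda_j$ are multiples of the massless spinors of $p_j$, so massless identities apply. Momentum conservation gives

$$
\langle3|p_1|4]\langle1|p_3|2]\simeq-S_3\langle13\rangle[42],\qquad
\langle4|p_1|3]\langle1|p_3|2]\simeq-S_2\langle14\rangle[23],
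$$

and the two conjugate relations. Adding all four,

$$
4(P\cdot J')(P'\cdot J)\simeq-S_3\Sigma_2-S_2\Sigma_3 .
$$

By (10), the bracket in (23) becomes $\frac14(S_2-S_3)I_1+\frac18S_1(\Sigma_2+\Sigma_3)$.

In the same limit $\Pi_k$ is proportional to $S_k^2$, with a factor common to the three channels. Using $S_1+S_2+S_3\simeq0$, this implies $\Pi_1(S_2-S_3)/S_1\simeq\Pi_3-\Pi_2$. The pole has disappeared from the leading term, which is cancelled by the contact interaction

$$
\mathcal C_1=\frac{h_{n-3}h'_{n-3}}{4M^2m^{2n-2}}\Big[\Pi_1(\Sigma_2+\Sigma_3)-2(\Pi_2-\Pi_3)(\Sigma_2-\Sigma_3)\Big]. \tag{24}
$$

Exchanging the legs of either pair reverses the sign of the bracket, and multiplies $h_{n-3}h'_{n-3}$ by $(-1)^{n-3}$. Exchanging the two pairs leaves both unchanged. The sum over channels thus has the correct statistics, and

$$
\sum_k(\mathcal M_k+\mathcal C_k)=O\!\left(\frac{E^{2n-1}}{M^2m^{2n-3}}\right). \tag{25}
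$$

The other two-body processes can be made softer than (25). Set the amplitudes with an odd number of $\phi$'s to zero, and take the four-graviton amplitude from Einstein's theory.

For Compton scattering, let legs 3 and 4 be gravitons, and define

$$
y=\langle3|p_1|4],\quad N=\langle31\rangle[24]+\langle32\rangle[14],\quad W=\frac Ny,\quad D_C=S_1(S_2-m^2)(S_3-m^2).
$$

Up to conventional phases, the following expressions have the residues required by the above three-point amplitudes on all three physical poles [3,4,10]:

$$
\mathcal M^{++}=\frac{\alpha^n[34]^4}{M^2m^{n-4}D_C},\qquad \mathcal M^{-+}=\frac{y^4W^n}{M^2D_C}. \tag{26}
$$

The first is local and grows at most as $E^{n-2}/(M^2m^{n-4})$. The second has a spurious pole at $y=0$. Ref. [10] removes it at the price of growth $E^{2n-2}$; for completeness, here is a short construction with that growth.

Define

$$
w_1=\frac\alpha m,\qquad w_2=\frac\beta m,\qquad w_3=\frac{\langle2|p_1+p_3|1]}{m^2},\qquad w_4=\frac{\langle1|p_1+p_4|2]}{m^2}.
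$$

Equation (6) and the Schouten identity give

$$
\begin{aligned}
m(N-yw_1)&=\langle31\rangle\langle32\rangle[34], & m^2(N-yw_3)&=-(S_2-m^2)\langle32\rangle[14],\\
m(N-yw_2)&=[41][42]\langle43\rangle, & m^2(N-yw_4)&=-(S_3-m^2)\langle31\rangle[24].
\end{aligned} \tag{27}
$$

Hence $Q(W)=\prod_j(W-w_j)$ vanishes on every physical pole. Let $F(W)$ be the remainder of $W^{n-1}$ on division by $Q(W)$, and replace $\mathcal M^{-+}$ by

$$
\widetilde{\mathcal M}^{-+}=\frac{y^4\,W F(W)}{M^2D_C}. \tag{28}
$$

The physical residues are unchanged. The numerator is a polynomial, because $F$ has degree at most three. Exchange symmetry is preserved, since $1\leftrightarrow2$ reverses the sign of $W$ and maps the set of $w_j$ to its negative.

Now $w_{1,2}=O(E/m)$ and $w_{3,4}=O(E^2/m^2)$. The coefficient of $W^i$ in $F$ has degree $n-1-i$ in the $w_j$. The constant term is also divisible by $w_1w_2w_3w_4$. Every coefficient is therefore $O((E/m)^{2n-4})$, and (28) is $O(E^{2n-2}/(M^2m^{2n-4}))$. This is one power below (25), which completes the proof of the converse.

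For spin 5/2, no choice of couplings preserves tree-level unitarity up to $M$, or even up to $\sqrt{mM}$, once $\phi\phi\to\phi\phi$ is included. The best possible scale is $(m^7M^2)^{1/9}$. The three-point amplitude selected by the constraint of ref. [1] is nevertheless an optimal one: it reaches this scale when supplemented by (24) and (28).

Two questions remain open. The attainability of (5) is an on-shell statement about four-point amplitudes, and processes with more legs might lower the cutoff further. Also, I have not determined the optimum when (c) fails. A massive boson of spin two or higher can contribute to $R$, and this includes $\phi$ itself if it has a cubic self-coupling. What eq. (4) establishes is that any weakly coupled theory extending parametrically beyond $\Lambda_*$ must contain such a boson, coupled to two $\phi$'s. Kaluza–Klein and string theories do contain such states, and it would be interesting to see how they cancel the universal contribution (20).
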